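\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Symplectic rigidity with vanishing Poisson bracket invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By the Dichotomy Theorem of Buhovsky, Entov and Polterovich,
positivity of a Poisson bracket invariant obstructs uniform approximation
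by Poisson-commuting functions. We obtain the same obstruction under a
weaker hypothesis, which is optimal for triples of sets in a closed
manifold. In every symplectic manifold of dimension at least four we
construct sets which satisfy this hypothesis although their invariant
vanishes. This gives a negative answer to both parts of a question of those
authors. We also show that every exponent between $1/2$ and $1$ occurs as
the rate of a profile function, and that in dimension at least four a
profile function can drop faster than any multiple of the square root.
\end{abstract}

\noindent{\bf MSC classes:} 53Dxx, 37Jxx

\medskip
\noindent{\bf Keywords:} Poisson bracket invariant, profile function,
Hamiltonian chord, graph selector

\tableofcontents

\section{Introduction and main results}

\subsection{Poisson bracket invariants and the dichotomy}

Let $(M^{2n},\omega)$ be a connected symplectic manifold. Write $\|\cdot\|$
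for the uniform norm and put $\cF=C^\infty_c(M)\times C^\infty_c(M)$. The
\emph{profile function} of a pair $(F,G)\in\cF$ (see \cite{BEP}, cf.\
\cite{EPR}) is
$$\rho_{F,G}(s)=\inf\big\{\|F-H\|+\|G-K\|\ :\ (H,K)\in\cF,\
\|\{H,K\}\|\le s\big\},\qquad s\ge 0 .$$
In particular, $\rho_{F,G}(0)$ is the distance to the Poisson-commuting
pairs.

By a \emph{collection} $\cX$ we mean either a triple $(X,Y,Z)$ of compact
subsets of $M$ with $X\cap Y\cap Z=\emptyset$, or a quadruple
$(X_0,X_1,Y_0,Y_1)$ of compact subsets with
$X_0\cap X_1=Y_0\cap Y_1=\emptyset$. The class $\cF(\cX)\subset\cF$ is
defined, respectively, by
\begin{gather}
F|_X\le0,\quad G|_Y\le 0,\quad (F+G)|_Z\ge1, \label{eq-3}\\
F|_{X_0}\le0,\quad F|_{X_1}\ge1,\quad G|_{Y_0}\le0,\quad G|_{Y_1}\ge1.
\label{eq-4}
\end{gather}
Buhovsky, Entov and Polterovich \cite{BEP} introduced the invariant
$$pb(\cX)=\inf_{(F,G)\in\cF(\cX)}\|\{F,G\}\|,$$
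also denoted by $pb_3$ for triples and by $pb_4$ for quadruples. Let
$\cF^\flat(\cX)\subset\cF(\cX)$ consist of the pairs in which $F$ or $G$
takes values in $[0,1]$.

Put $p=pb(\cX)$. The Dichotomy Theorem \cite[Theorem 1.4]{BEP} says that if
$p>0$, then every $(F,G)\in\cF^\flat(\cX)$ has a continuous profile function
with $\rho_{F,G}(0)=1/2$, and for $0\le s\le\|\{F,G\}\|$
\begin{equation}\label{eq-BEP}
\frac{s}{2\|\{F,G\}\|}\ \le\ \frac12-\rho_{F,G}(s)\ \le\
\begin{cases}\frac12\sqrt{s/p}&\text{for triples,}\\[2pt]
\frac12\, s/p&\text{for quadruples.}\end{cases}
\end{equation}
If $p=0$, it says only that $\cF^\flat(\cX)$ contains pairs with arbitrarily
small brackets. Question 1.7 of \cite{BEP} asks whether $p=0$ implies
$\inf_{\cF^\flat(\cX)}\rho_{F,G}(0)=0$, and whether it even yields a
commuting pair in $\cF^\flat(\cX)$ or in its uniform closure. Here a pair of
continuous functions is said to \emph{commute} if it is a uniform limit of
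pairs $(H_j,K_j)\in\cF$ with $\|\{H_j,K_j\}\|\to0$. On closed surfaces the
answer is positive, as \cite{BEP} deduce from a theorem of Zapolsky
\cite{Z}.

We shall see that in all higher dimensions the answer is negative. Thus the
condition $p>0$ is not the true dividing line in the dichotomy.

\subsection{Rigid collections}

A \emph{thickening} of $\cX$ is a collection $\cX'$ whose members are
compact neighborhoods of the corresponding members of $\cX$. We call $\cX$
\emph{rigid} if $pb(\cX')>0$ for every thickening $\cX'$. The invariant $pb$
is monotone under inclusion, so $pb(\cX)>0$ implies that $\cX$ is rigid.

\begin{thm}[Improved dichotomy]\label{thm-dich}\
\begin{itemize}
\item[(i)] Let $\cX$ be rigid. Then for every $(F,G)\in\cF^\flat(\cX)$ the
function $\rho_{F,G}$ is continuous on $[0,\infty)$ and
$\rho_{F,G}(0)=1/2$. Moreover, no pair of continuous functions satisfying
\eqref{eq-3}, respectively \eqref{eq-4}, commutes.
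\item[(ii)] Let $M$ be closed and let $\cX$ be a triple which is not rigid.
Then $\sup_{s>0}\rho_{F,G}(s)<1/2$ for some $(F,G)\in\cF^\flat(\cX)$. In
particular, the conclusion of {\rm(i)} fails.
\end{itemize}
\end{thm}

The proof is elementary. Our main result is that the new hypothesis is
strictly weaker than the old one.

\begin{thm}\label{thm-main}
Let $\dim M\ge4$. Every non-empty open subset of $M$ contains a rigid
quadruple with $pb_4=0$ and a rigid triple with $pb_3=0$.
\end{thm}

\begin{cor}\label{cor-question}
Both parts of {\rm\cite[Question 1.7]{BEP}} have a negative answer on every
symplectic manifold of dimension at least four, for triples as well as for
quadruples. Namely, there is a collection $\cX$ with $pb(\cX)=0$ such that
$\rho_{F,G}(0)=1/2$ for all $(F,G)\in\cF^\flat(\cX)$, and the uniform
closure of $\cF(\cX)$ contains no commuting pair.
\end{cor}

The value $1/2$ is the largest possible one. By Zapolsky's theorem, the
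assumption on the dimension cannot be dropped.

The closest earlier result is due to Buhovsky \cite{B}. For $\dim M\ge4$ and
any $0<p<q$ he constructed a pair with $\|F\|=\|G\|=1$, $\|\{F,G\}\|=q$ and
$$s/(2q)\le 1/2-\rho_{F,G}(s)\le s/(2p),\qquad 0\le s\le q.$$
Hence almost commuting pairs need not be close to commuting ones. His
obstruction is a small but positive value of $pb_4$, and the underlying sets
change with $q$. In Corollary~\ref{cor-question} the sets are fixed, and the
full obstruction is present although the invariant is zero.

The mechanism is dynamical. In our quadruple, $X_0$ is invariant under the
flow of a Hamiltonian separating $Y_0$ from $Y_1$. This forces $pb_4=0$. On
the other hand, $X_0$ is unstable in a robust way: \emph{every} Hamiltonian
separating $Y_0$ from $Y_1$ has chords joining $X_1$ to every neighborhood
of $X_0$. Robust chords of bounded time-length, which correspond to $p>0$,
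were found in \cite{BEP,EP,G2}. Here the time-length is allowed to grow as
the neighborhood shrinks, see Proposition~\ref{prop-T}.

\subsection{Rates of the profile function}

Write $a(s)\sim b(s)$ if $a/b$ lies between two positive constants for all
small $s>0$. For triples, the two sides of \eqref{eq-BEP} involve different
powers of $s$. It is shown in \cite[Section 1.3]{BEP} that both extreme
rates occur for three great circles on $S^2$, and it is asked there whether
intermediate rates exist. Part (i) of the next theorem answers this.

\begin{thm}\label{thm-rates}
Let $M$ be closed.
\begin{itemize}
\item[(i)] For every triple $\cX$ with $pb_3(\cX)>0$ and every
$\kappa\in[1/2,1]$ there is $(F,G)\in\cF^\flat(\cX)$ with
$1/2-\rho_{F,G}(s)\sim s^\kappa$.
\item[(ii)] If $\dim M\ge4$, there is a pair $(F,G)\in\cF$ whose profile
function is continuous and satisfies
$$\lim_{s\to0}\frac{\rho_{F,G}(0)-\rho_{F,G}(s)}{\sqrt s}=+\infty .$$
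\end{itemize}
\end{thm}

On closed surfaces $\rho_{F,G}(s)\ge\rho_{F,G}(0)-C\sqrt s$ for all pairs
\cite[Proposition 1.9]{BEP}. In higher dimensions, \cite{B} shows that no
constant $C$ serves all pairs at once. By (ii), the inequality fails even if
$C$ is allowed to depend on the pair.

\bigskip
\noindent{\bf Organization of the paper.} Section~\ref{sec-prelim} lists the
results we quote and contains the proof of Theorem~\ref{thm-dich}(i). In
Section~\ref{sec-example} we prove Theorem~\ref{thm-main}. In
Section~\ref{sec-rates} we construct approximating pairs and deduce
Theorems~\ref{thm-dich}(ii) and \ref{thm-rates}.
Section~\ref{sec-discussion} deals with the continuity of general profile
functions and with the questions that remain open.

\section{Preliminaries}\label{sec-prelim}

\subsection{Conventions and quoted results}

As in \cite{BEP}, $i_{\sgrad G}\omega=-dG$ and $\{F,G\}=dF(\sgrad G)$. Let
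$\cF'(\cX)$ consist of the pairs for which the inequalities \eqref{eq-3} or
\eqref{eq-4} hold as equalities on neighborhoods of the corresponding sets,
and which take values in the triangle $\Delta=\{x,y\ge0,\ x+y\le1\}$ (for
triples) or in $[0,1]^2$ (for quadruples). We use the following facts.

\begin{itemize}
\item[(P1)] The infimum defining $pb(\cX)$ may be taken over $\cF'(\cX)$
\cite[Proposition 1.3]{BEP}.
\item[(P2)] If collections $\cX_j$ decrease to $\cX$, then
$pb(\cX_j)\to pb(\cX)$. This follows from monotonicity and
\cite[Proposition 2.1]{BEP}.
\item[(P3)] Let $pb_4(X_0,X_1,Y_0,Y_1)=p>0$. Then every
$G\in C_c^\infty(M)$ with $G|_{Y_0}\le0$ and $G|_{Y_1}\ge1$ has a
trajectory of time-length at most $1/p$ joining $X_0$ and $X_1$, in one of
the two directions \cite[Theorem 1.10]{BEP}.
\item[(P4)] $pb_4(X_0,X_1,Y_0,Y_1)=2\,pb_3(X_0,Y_0,X_1\cup Y_1)$ for every
quadruple (Ganor, \cite[Theorem 1]{G}).
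\item[(P5)] Every profile function is non-increasing, and it is continuous
on $(0,\infty)$ \cite[Proposition 1.6]{BEP}.
\end{itemize}

Our only input from ``hard'' symplectic topology is the existence of graph
selectors, due to Sikorav, Chaperon and Oh. See \cite[Theorem 2.1]{PPS} and,
for the formulation with the primitive,
\cite[Definition 1.1 and Theorem 1.2]{AOS}.

\begin{thm}\label{thm-selector}
Let $B$ be a closed connected orientable manifold and let $\lambda$ be the
Liouville form on $T^*B$. Let $L\subset T^*B$ be Hamiltonian isotopic to the
zero section, and let $\cA:L\to\R$ satisfy $d\cA=\lambda|_L$. Then there is
a Lipschitz function $S:B\to\R$ such that, for all $b$ in an open set of
full measure, $S$ is differentiable at $b$, $(b,dS(b))\in L$ and
$S(b)=\cA(b,dS(b))$.
\end{thm}

\subsection{Profile functions of rigid collections}

\begin{proof}[Proof of Theorem~\ref{thm-dich}(i)]
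We apply the rescaling argument of \cite[Section 3.2]{BEP} to a thickening.
Let $(F,G)$ be a continuous pair satisfying \eqref{eq-3} or \eqref{eq-4}.
Fix $\delta\in(0,1/2)$ and put $\epsilon=(1-2\delta)/4$. Choose a thickening
$\cX'$ on which these inequalities hold up to an error $\epsilon$.

Let $(H,K)\in\cF$, put $\alpha=\|F-H\|$ and $\beta=\|G-K\|$, and suppose
that $\alpha+\beta\le\delta$. Since $1-2\delta-3\epsilon=\epsilon$, the
functions
$$(H-\alpha-\epsilon)/\epsilon,\qquad (K-\beta-\epsilon)/\epsilon$$
satisfy \eqref{eq-3}, respectively \eqref{eq-4}, for $\cX'$. If $M$ is open,
multiply both by one cut-off function which equals $1$ near the sets of
$\cX'$ and near $\supp H\cup\supp K$. This does not change their bracket.
Therefore
$$\|\{H,K\}\|\ge\epsilon^2\,pb(\cX')>0,$$
and this bound does not depend on $(H,K)$.

It follows that $(F,G)$ does not commute. It also follows that
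$\lim_{s\searrow0}\rho_{F,G}(s)\ge1/2$ for $(F,G)\in\cF(\cX)$. If in
addition $0\le F\le1$, say, choose $H\in C_c^\infty(M)$ with $0\le H\le1/2$
and $H=1/2$ near $\supp F\cup\supp G$. Then $\{H,G\}=0$ and
$\|F-H\|\le1/2$, so $\rho_{F,G}(0)\le1/2$. Now (P5) completes the proof.
\end{proof}

\section{A rigid quadruple with vanishing invariant}\label{sec-example}

\subsection{The construction}

\noindent{\sc A flow on the sphere.} Equip $S^2$ with the area form
$\sigma=dh\wedge d\vartheta$, where $h\in[-1,1]$ is the height and
$\vartheta\in\R/\Z$ is the longitude. Let $z_\pm$ be the poles and let
$E=\{h=0\}$ be the equator.

Prolong the meridian $\{\vartheta=0\}$ slightly beyond both poles along its
great circle. We get an open arc $\ell$ whose closure $\bar\ell$ meets $E$
at a single point. Fix a smooth closed disc $D\subset S^2$ whose interior
contains $\bar\ell\cup E$.

Choose a smooth vector field $v$ on the great circle which vanishes exactly
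outside $\ell$. Then $\ell$ is a single trajectory $\tau\mapsto\ell(\tau)$,
$\tau\in\R$, and we choose $v$ so that
$$\ell(0)\in E,\qquad \ell(\pm1/2)=z_\pm .$$
Identify a neighborhood of the great circle with a neighborhood of the zero
section in its cotangent bundle. Cutting off the fiberwise linear function
defined by $v$, we get a Hamiltonian $Q:S^2\to\R$ supported in $\Int D$. Its
flow $\phi^t$ fixes the two ends of $\bar\ell$ and satisfies
$\phi^t(\ell(\tau))=\ell(\tau+t)$. Put
$$\Lambda=\text{the closure of }\{\ell(j+1/2)\ :\ j\in\Z\}.$$
This set contains the poles and the ends of $\bar\ell$. It is disjoint from
$E$, and $\phi^1(\Lambda)=\Lambda$.

\medskip
\noindent{\sc The suspension.} Put $m=n-1\ge1$ and $W=S^2\times T^*\T^m$,
with points $(z,\theta,r)$ and the form $\sigma+dr\wedge d\theta$. Let
$e_1=(1,0,\dots,0)\in\R^m$ and define
$$P=r+Q(z)e_1:W\to\R^m,\qquad R=\{z\in D,\ |P|\le1\}.$$
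A Hamiltonian of the form $u(P)$ preserves $P$, and its flow is
\begin{equation}\label{eq-flow}
(z,\theta,r)\mapsto
\big(\phi^{\,t\,\partial_1u(P)}z,\ \theta+t\nabla u(P),\ r\big).
\end{equation}

Let $D^+$ be a disc slightly larger than $D$. The neighborhood
$\{z\in D^+,\ |P|\le2\}$ of $R$ lies in a product of a disc and $m$ bounded
annuli. Hence it embeds symplectically into a ball in $\R^{2n}$. Multiplying
$\omega$ by a positive constant affects neither rigidity nor the vanishing
of $pb$. So we may assume that this neighborhood is symplectically embedded
in the given open subset of $M$, and we identify it with its image.

\medskip
\noindent{\sc The sets.} Define compact subsets of $R$ by
\begin{align*}
X_0&=R\cap\{z\in\phi^{\theta_1}(\Lambda)\},&
Y_0&=R\cap\{|P|=1\},\\
X_1&=R\cap\big(\{z\in\partial D\}\cup\{z\in E,\ \theta=0\}\big),&
Y_1&=R\cap\{P=0\}.
\end{align*}
The set $X_0$ is well defined because $\phi^1(\Lambda)=\Lambda$. It is
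invariant under all the flows \eqref{eq-flow}. For $T>0$ put
$$X_0^T=X_0\cup\big(R\cap\{z\in\bar\ell\setminus\ell((-T,T))\}\big).$$
These compact sets are disjoint from $X_1$, and they decrease to $X_0$ as
$T\to\infty$.

\begin{prop}\label{prop-T}
For every $T>0$,
$$\frac1{T+1/2}\ \le\ pb_4(X_0^T,X_1,Y_0,Y_1)\ \le\ \frac1T .$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By the upper bound and monotonicity, $pb_4(X_0,X_1,Y_0,Y_1)=0$. Every
neighborhood of $X_0$ contains $X_0^T$ for some $T$. So the lower bound
shows that the quadruple is rigid. By (P4), the same two arguments apply to
the triple $(X_0,Y_0,X_1\cup Y_1)$.
\end{proof}

The rest of this section contains the proof of Proposition~\ref{prop-T}.

\subsection{The upper bound}

Given $\epsilon>0$, choose a smooth function $u$ on $\R^m$ with $u=1$ near
$0$, $u=0$ for $|P|\ge1$, and $|\nabla u|\le1+\epsilon$. Let $\zeta$ be a
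cut-off function on $S^2$ which equals $1$ near $D$ and is supported in
$\Int D^+$. The function $G_*=\zeta(z)u(P)$ lies in $C_c^\infty(M)$,
vanishes on $Y_0$ and equals $1$ near $Y_1$. On $R$ its flow is
\eqref{eq-flow}.

A trajectory through $X_0$ stays in $X_0$ and so never meets $X_1$. A
trajectory through $X_0^T\setminus X_0$ starts at $z=\ell(\tau)$ with
$|\tau|\ge T$, and it can meet $X_1$ only when $z=\ell(0)$. In either
direction this takes time at least $T/(1+\epsilon)$. By (P3) the invariant
is at most $(1+\epsilon)/T$, and we let $\epsilon\to0$. \qed

\begin{rem}\label{rem-plus}
Let $X_1^+$ be a compact neighborhood of $X_1$ disjoint from $X_0$, and let
$Y_1^+$ be a compact neighborhood of $Y_1$ on which $G_*=1$. No trajectory
of $G_*$ joins $X_0$ and $X_1^+$. Hence (P3) and (P4) give
$pb_3(X_0,Y_0,X_1^+\cup Y_1^+)=0$.
\end{rem}

\subsection{The lower bound}

Take $(F,G)\in\cF'(X_0^T,X_1,Y_0,Y_1)$ and any $t>0$ with
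\begin{equation}\label{eq-t}
t\,\|\{F,G\}\|<1 .
\end{equation}
By (P1), it suffices to prove that $t\le T+1/2$.

The idea is that $X_0$ acts as a pair of punctures at the poles. In the
punctured sphere the equator is the zero section of a cotangent bundle, and
the meridian is a fiber. (A change of the ambient manifold which makes a
small Lagrangian essential is also used, in a different way, in \cite{B}.)

\medskip
\noindent{\sc Step 1: Normalizing $G$.} Choose $\epsilon\in(0,1/2)$ so that
$G=1$ on $R\cap\{|P|\le\epsilon\}$ and $G=0$ on
$R\cap\{|P|\ge1-\epsilon\}$. Choose a smooth function $u$ on $\R^m$ with
$u=1$ for $|P|\le\epsilon$ and $u=0$ for $|P|\ge1-\epsilon$. Let $\chi$ be a
cut-off function which equals $1$ near $X_0\cup X_1$ and is supported in an
open set where $dF=0$. Define $G':W\to\R$ by
$$G'=(1-\chi)G+\chi\,u(P)\ \text{ on }R,\qquad
G'=u(P)\ \text{ on }W\setminus R .$$
We have $G'=u(P)$ near $\partial R$, near $X_0$, and on the sets
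$\{|P|\le\epsilon\}$ and $\{|P|\ge1-\epsilon\}$. So $G'$ is smooth and
compactly supported. Since $Q=0$ near $\partial D$, formula \eqref{eq-flow}
shows that the flow of $G'$ preserves $R$.

On $R$ we have $\{F,G'\}=\{F,G\}$, because both sides vanish on $\supp\chi$.
Recall that $F=1$ on $X_1$ and $F=0$ on $X_0^T$. Thus \eqref{eq-t} yields
\begin{equation}\label{eq-nochord}
\text{the time-$t$ map of $G'$ takes no point of $X_1$ to $X_0^T$.}
\end{equation}

\medskip
\noindent{\sc Step 2: Passing to a cotangent bundle.} Consider the covering
$$\pi:S^2\times\R^m\times\R^m\to W,\qquad
\pi(z,\theta,P)=\big(\phi^{\theta_1}z,\ \theta\bmod\Z^m,\ P-Q(z)e_1\big).$$
The function $P$ on $W$ pulls back to the coordinate $P$. Furthermore,
$$\pi^*\sigma=\sigma+dQ\wedge d\theta_1,\qquad
\pi^*(dr\wedge d\theta)=dP\wedge d\theta-dQ\wedge d\theta_1 .$$
So the lifted symplectic form is $\sigma+dP\wedge d\theta$.

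Let $g_s$ be the flow of $\widehat G=G'\circ\pi$. It is complete, since it
lifts a complete flow. As $z_\pm\in\Lambda$, the map $\pi$ sends
$\{z=z_\pm,\ |P|\le1\}$ into $X_0$. Hence $\widehat G=u(P)$ near the
submanifolds $\{z=z_\pm\}$. Therefore $g_s$ preserves these submanifolds and
their complement. It also fixes every point with $|P|\le\epsilon$ or
$|P|\ge1-\epsilon$. Put
$$V=\{z\neq z_\pm,\ |P|<2\},\qquad L_0=\{z\in E,\ \theta=0,\ |P|\le1\}.$$
Then $\pi(L_0)\subset X_1$, and $C=\bigcup_{0\le s\le t}g_s(L_0)$ is a
compact subset of $V$.

Let $B=(\R/\Z)\times(\R^m/5\Z^m)$, with coordinates $(\vartheta,P)$. Regard
$(h,-\theta)$ as the conjugate momenta, so that the Liouville form is
$$\lambda=h\,d\vartheta-\theta\cdot dP .$$
This identifies $V$ symplectically with an open subset of $T^*B$. The set
$L_0$ becomes the part of the zero section lying over $\{|P|\le1\}$.

Multiply $\widehat G$ by a function which is compactly supported in $V$ and
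equals $1$ near $C$, and extend the product by zero to $T^*B$. Let $L$ be
the image of the zero section under the time-$t$ map of this Hamiltonian.
Then $L$ is the union of $g_t(L_0)$ and the part of the zero section lying
outside $\{|P|\le1\}$.

A primitive of $\lambda|_L$ is given by the action
$$\cA(g_tx)=\int_0^t\big(\lambda(\sgrad\widehat G)-\widehat G\big)(g_sx)\,ds,
\qquad x\in L_0,$$
extended by zero to the rest of $L$. The regions $\{|P|<\epsilon\}$ and
$\{|P|>1-\epsilon\}$ consist of fixed points of $g_s$, so over them $L$
coincides with the zero section. We have $\cA=-t$ over the first region and
$\cA=0$ over the second. Let $S(\vartheta,P)$ be the graph selector given by
Theorem~\ref{thm-selector}. It takes these values almost everywhere in the
two regions, and hence everywhere by continuity. In particular,
\begin{equation}\label{eq-S}
S(0,0)=-t,\qquad S(0,e_1)=0 .
\end{equation}

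\medskip
\noindent{\sc Step 3: The slope of the selector.} We claim that
\begin{equation}\label{eq-slope}
|\theta_1|<T+1/2\quad\text{on }L\cap\{\vartheta=0\}.
\end{equation}
This is clear on the zero section. So let $y=(z,\theta,P)\in g_t(L_0)$ have
$\vartheta=0$. Then $z$ lies on the open meridian, that is, $z=\ell(\tau)$
with $|\tau|<1/2$. The $S^2$-coordinate of $\pi(y)$ is
$\ell(\tau+\theta_1)$. If $|\theta_1|\ge T+1/2$, then $\pi(y)\in X_0^T$.
Since $\pi(L_0)\subset X_1$, this contradicts \eqref{eq-nochord}. The claim
follows.

Since $L$ is compact, the inequality in \eqref{eq-slope} holds on
$L\cap\{|\vartheta|<\epsilon'\}$ for some $\epsilon'>0$. The momentum
conjugate to $P_1$ is $-\theta_1$. Hence
$|\partial S/\partial P_1|\le T+1/2$ almost everywhere on
$\{|\vartheta|<\epsilon'\}$. The function $S$ is Lipschitz, so by Fubini's
theorem it is $(T+1/2)$-Lipschitz along almost every line parallel to $e_1$
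in this set. By continuity the same holds along every such line. Now
\eqref{eq-S} gives
$$t=S(0,e_1)-S(0,0)\le T+1/2 .$$
This completes the proof of Proposition~\ref{prop-T}. \qed

\section{Symplectic approximation}\label{sec-rates}

In this section $M$ is closed and $\cX=(X,Y,Z)$ is a triple. We start from a
smooth map $(F_0,G_0):M\to\Delta$ with $F_0|_X=0$, $G_0|_Y=0$ and
$F_0+G_0=1$ near $Z$. We also fix a smooth function $\chi:M\to[0,1]$ which
equals $1$ near $Z$ and is supported in $\Int\{F_0+G_0=1\}$.

\subsection{The square root rate and beyond}\label{subsec-sqrt}

Put
\begin{equation}\label{eq-pair}
(F,G)=\tfrac12(1+\chi)\,(F_0,G_0)\in\cF^\flat(\cX).
\end{equation}
We approximate this pair by maps whose image lies in a small triangle with a
segment attached. This shape is taken from the example on $S^2$ in
\cite[Section 3.4]{BEP}.

\begin{lemma}\label{lem-approx}
Let $0<\eta\le1/8$. Suppose that $(F_1,G_1)\in\cF$ satisfies $F_1+G_1=1$
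near $\supp\chi$, and that
\begin{equation}\label{eq-cond}
0\le F_0-8\eta F_1\le1-4\eta,\qquad 0\le G_0-8\eta G_1\le1-4\eta .
\end{equation}
Then $\rho_{F,G}\big(16\eta^2\|\{F_1,G_1\}\|\big)\le1/2-2\eta$.
\end{lemma}

\begin{proof}
Put
$$H=(1-\chi)\big(\tfrac14-\eta+4\eta F_1\big)
+\chi\big(F_0-\tfrac14+\eta\big),$$
and define $K$ in the same way from $G_0$ and $G_1$. Near $\supp\chi$ we
have $H+K=1/2+2\eta$, so $\{H,K\}=0$ there. Outside $\supp\chi$ we have
$\{H,K\}=16\eta^2\{F_1,G_1\}$. Finally,
$$F-H=(1-\chi)\big(\tfrac12(F_0-8\eta F_1)-\tfrac14+\eta\big)
+\chi\big(\tfrac14-\eta\big).$$
By \eqref{eq-cond}, $\|F-H\|\le1/4-\eta$. Similarly $\|G-K\|\le1/4-\eta$.
\end{proof}

For $0<\eta<1/20$ consider the triple
$$\cX_\eta=\big(\{F_0\le8\eta\},\ \{G_0\le8\eta\},\
\{F_0+G_0\ge1-4\eta\}\big).$$
Every $(F_1,G_1)\in\cF'(\cX_\eta)$ satisfies the assumptions of the lemma.
Indeed, $\supp\chi$ lies in the third set. Next, $0\le F_1\le1$ and $F_1=0$
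where $F_0\le8\eta$, which gives the lower bound in \eqref{eq-cond}. The
upper bound needs checking only where $F_0>1-4\eta$. There $G_1=0$ and
$F_1+G_1=1$, so $F_1=1$ and the bound holds. The conditions on $G_1$ are
symmetric. By (P1) we conclude that
\begin{equation}\label{eq-upper}
\rho_{F,G}(s)\le\tfrac12-2\eta\qquad\text{whenever}\quad
s>16\eta^2\,pb_3(\cX_\eta).
\end{equation}

We shall apply this to the following choice of $(F_0,G_0)$. Let $Z^+$ be a
compact neighborhood of $Z$ with $X\cap Y\cap Z^+=\emptyset$. Take smooth
functions $f_1,f_2,f_3\ge0$ whose zero sets are exactly $X$, $Y$ and $Z^+$,
and put
$$(F_0,G_0)=(f_1,f_2)/(f_1+f_2+f_3).$$
Then $\cX_\eta$ decreases to $(X,Y,Z^+)$ as $\eta\to0$.

\begin{proof}[Proof of Theorem~\ref{thm-dich}(ii)]
Let $(X',Y',Z')$ be a thickening with $pb_3=0$, and choose
$Z^+\subset\Int Z'$. For some small $\eta>0$ the triple $\cX_\eta$ is
contained in this thickening, so $pb_3(\cX_\eta)=0$. By \eqref{eq-upper},
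$\rho_{F,G}(s)\le1/2-2\eta$ for all $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rates}(ii)]
Take the rigid triple $(X_0,Y_0,X_1\cup Y_1)$ of Section~\ref{sec-example},
and let $Z^+=X_1^+\cup Y_1^+$ be as in Remark~\ref{rem-plus}. By
Theorem~\ref{thm-dich}(i), the profile function of the pair \eqref{eq-pair}
is continuous and equals $1/2$ at $0$. By Remark~\ref{rem-plus} and (P2),
$pb_3(\cX_\eta)\to0$ as $\eta\to0$.

Given $c>0$, put $\eta=c\sqrt s/2$. For all small $s>0$ we have
$$16\eta^2\,pb_3(\cX_\eta)=4c^2s\,pb_3(\cX_\eta)<s .$$
Then \eqref{eq-upper} gives $1/2-\rho_{F,G}(s)\ge c\sqrt s$. Since $c$ is
arbitrary, the theorem follows.
\end{proof}

\subsection{Intermediate rates}

\begin{proof}[Proof of Theorem~\ref{thm-rates}(i)]
Put $p=pb_3(\cX)>0$ and take $(F_0,G_0)\in\cF'(\cX)$.

\medskip
\noindent{\sc The extreme exponents.} Put $q=\|\{F_0,G_0\}\|$.
Lemma~\ref{lem-approx} applies to $(F_1,G_1)=(F_0,G_0)$. For the pair
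\eqref{eq-pair} it gives
$$1/2-\rho_{F,G}(s)\ge\tfrac12\sqrt{s/q},\qquad 0<s\le q/4 .$$
Together with \eqref{eq-BEP}, this settles the case $\kappa=1/2$. Since $q$
can be arbitrarily close to $p$, it also shows that the coefficient of
$\sqrt s$ in \eqref{eq-BEP} is optimal for every triple.

For $\kappa=1$ we repeat an argument from \cite[Section 1.3]{BEP}. Write $Z$
as a union of compact sets $Z_1$ and $Z_2$ with
$X\cap Z_1=Y\cap Z_2=\emptyset$. By (P4), $pb_4(X,Z_1,Y,Z_2)>0$. Any pair in
$\cF'(X,Z_1,Y,Z_2)$ lies in $\cF^\flat(\cX)$, and its rate is linear by
\eqref{eq-BEP}.

From now on $\kappa=k/(k+1)$ for a real number $k>1$.

\medskip
\noindent{\sc Step 1: The approximating pairs.} Let
$b(x)=\sign(x)\,e^{1-1/|x|}$, with $b(0)=0$, and put
$$f=b(2F_0-1),\qquad g=b(2G_0-1).$$
These functions take values in $[-1,1]$. Their positive and negative parts
$f_\pm,g_\pm\ge0$ are smooth, and so are $f_-^k$ and $g_-^k$. We have $f=-1$
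near $X$ and $g=-1$ near $Y$. Moreover $f+g\le0$, with equality near
$\supp\chi$.

Define $\psi:[-1,1]\to[-1/2,1/2]$ as follows. For $x\le0$ put
$\psi(x)=-|x|^k/2$. On $[0,1]$ let $\psi$ be smooth and non-decreasing, with
$\psi(x)=x$ near $0$ and
$$\min(x,1/2)\le\psi(x)\le1/2 .$$
For small $\epsilon>0$ put $\mu=\epsilon+(1-\epsilon)\chi$,
$\eta=\epsilon^k/4$, and
$$H_\epsilon=\tfrac14+\eta+\psi(\mu f),\qquad
K_\epsilon=\tfrac14+\eta+\psi(\mu g).$$
These functions are smooth, because $\mu>0$ and
$\psi(\mu f)=\psi(\mu f_+)-\mu^kf_-^k/2$.

Near $\supp\chi$ we have $g=-f$. There the map $(H_\epsilon,K_\epsilon)$
takes values in a piecewise smooth curve, so its bracket vanishes. Outside
$\supp\chi$,
$$H_\epsilon=\text{const}+\epsilon f_+-\epsilon^kf_-^k/2,\qquad
K_\epsilon=\text{const}+\epsilon g_+-\epsilon^kg_-^k/2 .$$
At every point one of the non-negative functions $f_+,g_+$ vanishes, and so
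does its differential. Thus $\{f_+,g_+\}=0$, and
\begin{equation}\label{eq-small}
\|\{H_\epsilon,K_\epsilon\}\|\le c_1\epsilon^{k+1}
\end{equation}
with $c_1>0$ independent of $\epsilon$.

\medskip
\noindent{\sc Step 2: The pair $(F,G)$.} We construct a smooth function
$F:M\to[0,1]$, independent of $\epsilon$, such that
\begin{equation}\label{eq-F}
F|_X=0,\qquad F|_Z=\tfrac12+\psi(f),\qquad
\|F-H_\epsilon\|\le\tfrac14-\eta\ \text{ for all small }\epsilon .
\end{equation}
Note that $H_\epsilon\ge-1/4+\eta$ everywhere, and that
$H_\epsilon\le1/4-\eta$ where $f=-1$. As $\epsilon\to0$, the functions
$H_\epsilon$ converge uniformly to $H_0=1/4+\psi(\chi f)\le3/4$. Cover $M$
by three open sets, and choose on each a smooth function with values in
$[0,1]$:
\begin{itemize}
\item on $\Int\{\chi=1\}$ take $1/2+\psi(f)$, which equals
$H_\epsilon+1/4-\eta$ there;
\item on $(\Int\{f=-1\}\cup\{H_0<1/8\})\setminus Z$ take $0$;
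\item on $\{H_0>0\}\setminus(X\cup Z)$ take any function within $1/8$ of
$H_0$.
\end{itemize}
Each of these functions satisfies \eqref{eq-F} on its domain. The conditions
are convex, so a partition of unity produces $F$.

Define $G$ in the same way from $g$, $Y$ and $K_\epsilon$. On $Z$ we have
$G=1/2+\psi(-f)$, and hence $F+G=1+\psi(|f|)-|f|^k/2\ge1$. Thus
$(F,G)\in\cF^\flat(\cX)$. By \eqref{eq-small} and \eqref{eq-F},
$$\rho_{F,G}(c_1\epsilon^{k+1})\le1/2-\epsilon^k/2 .$$
So $1/2-\rho_{F,G}(s)\ge c_2s^\kappa$ for some $c_2>0$ and all small $s$.

\medskip
\noindent{\sc Step 3: The opposite inequality.} Let $(H,K)\in\cF$ satisfy
$\|F-H\|\le\alpha$ and $\|G-K\|\le\beta$, where $\alpha+\beta=1/2-\delta$
and $\delta>0$. By symmetry we may assume that $\alpha\ge\beta$. Put
$$d=\tfrac12-2\beta\in[\delta,\tfrac12],\qquad
a_1=\psi(d^{1/k})-d+2\delta,\qquad a_2=d/2 .$$
Then $a_1\ge2\delta$ and $2\alpha+a_1=1/2+\psi(d^{1/k})$.

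We claim that at each point of $Z$ either $H-\alpha\ge a_1$ or
$K-\beta\ge a_2$. Suppose that $K-\beta<a_2$. Then
$G<2\beta+a_2=1/2-d/2$, which means that $f>d^{1/k}$. Hence
$F\ge2\alpha+a_1$, and so $H-\alpha\ge a_1$. This proves the claim.

Choose a smooth $w:\R\to[0,1]$ with $w=0$ on $(-\infty,0]$, $w=1$ on
$[1,\infty)$ and $|w'|\le2$. By the claim, the pair
$$\big(w((H-\alpha)/a_1),\ w((K-\beta)/a_2)\big)$$
lies in $\cF(\cX)$. Therefore $\|\{H,K\}\|\ge p\,a_1a_2/4$.

Since $k>1$, there is $d_0>0$ such that $\psi(d^{1/k})-d\ge d^{1/k}/2$ for
$d\le d_0$. For such $d$ we get $a_1a_2\ge\delta^{1+1/k}/4$. For $d\ge d_0$
we get $a_1a_2\ge d_0\delta\ge d_0\delta^{1+1/k}$. In both cases
$\|\{H,K\}\|\ge c_3\delta^{1/\kappa}$, where $c_3>0$ depends only on $p$,
$k$ and $d_0$. Thus $1/2-\rho_{F,G}(s)\le(s/c_3)^\kappa$, as required.
\end{proof}

\section{Discussion and further directions}\label{sec-discussion}

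\subsection{Continuity at zero}

Question 1.8 of \cite{BEP} asks whether $\rho_{F,G}$ is continuous at $0$
for \emph{every} pair $(F,G)\in\cF$. On open manifolds this can fail for a
soft reason, since the bracket can be spread over a region of large volume.

\begin{prop}\label{prop-open}
Let $M^{2n}=T^*S^1\times N$, where $(N,\omega_N)$ is a closed connected
symplectic manifold or a point. There is $(F,G)\in\cF$ with
$\rho_{F,G}(0)\ge1$ and $\rho_{F,G}(s)\le2/3$ for all $s>0$.
\end{prop}

\begin{proof}
Let $(r,\theta)$ be the coordinates on $T^*S^1$. Let
$\gamma=(\gamma_1,\gamma_2)$ be a smooth loop in $\R^2$ which runs once
around the curve $|x|+|y|=1$. Take a smooth compactly supported
$\chi:\R\to[0,1]$ with $\chi(0)=1$, and put $(F,G)=\chi(r)\gamma(\theta)$.

Suppose that $\Psi=(H,K)\in\cF$ satisfies $\|F-H\|+\|G-K\|<1$. On $\{r=0\}$
the linear homotopy from $\gamma$ to $\Psi$ avoids a small disc around the
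origin. Choose a $1$-form $\nu$ on $\R^2$ such that $d\nu$ is supported in
this disc and has integral $1$. By the Stokes formula,
$$\int_{\{r\ge0\}}\Psi^*d\nu\wedge\omega^{n-1}
=\pm\int_{\{r=0\}}\Psi^*\nu\wedge\omega^{n-1}
=\pm\int_N\omega_N^{n-1}\ne0 .$$
The first integrand is a multiple of $\{H,K\}\,\omega^n$. So $H$ and $K$ do
not commute, and $\rho_{F,G}(0)\ge1$.

Now let $w_1$ and $w_2$ be smooth functions within $\epsilon$ of
$$\sign(x)\min\big((|x|-\tfrac13)_+,\tfrac13\big)\qquad\text{and}\qquad
\sign(x)\,(|x|-\tfrac23)_+ ,$$
which vanish on $[-1/3,1/3]$ and on $[-2/3,2/3]$, respectively. Take smooth
compactly supported $\chi_j:\R\to[0,1]$ with $\chi_j=1$ on $\supp\chi$ and
$|\chi_j'|\le1/j$. Put
$$H_j=\chi_j(r)w_1(\gamma_1)+w_2(F),\qquad
K_j=\chi_j(r)w_1(\gamma_2)+w_2(G).$$
Where $|F|>2/3$ we have $|\gamma_2|<1/3$, so $K_j=0$. Similarly, $H_j=0$
where $|G|>2/3$. At all other points $w_2'(F)=w_2'(G)=0$, so the bracket is
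$O(1/j)$.

Suppose that $\gamma_1\ge0$. Up to an error $\epsilon$, the value
$F-w_2(F)$ lies in $[0,\min(\gamma_1,2/3)]$, and $w_1(\gamma_1)$ is within
$1/3$ of every point of this interval. The case $\gamma_1\le0$ is symmetric.
Since $\chi_j=1$ wherever $F\ne0$, we get $\|F-H_j\|\le1/3+2\epsilon$. The
same holds for $\|G-K_j\|$. It remains to let $j\to\infty$ and then
$\epsilon\to0$.
\end{proof}

\subsection{Open problems}

We have not decided whether all profile functions on a \emph{closed}
manifold of dimension at least four are continuous at $0$.
Theorem~\ref{thm-rates}(ii) shows only that the square root modulus fails.
We also leave open the question from \cite{BEP} about a generic rate.
Finally, our proof of Theorem~\ref{thm-dich}(ii) uses the shape of the
triangle $\Delta$, which leads to the following question.

\begin{question}
Let $\cX$ be a quadruple in a closed symplectic manifold which is not rigid.
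Is there a pair $(F,G)\in\cF^\flat(\cX)$ with
$\sup_{s>0}\rho_{F,G}(s)<1/2$?
\end{question}

\end{document}
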